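\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sK}{\mathcal K}
\newcommand{\sD}{\mathcal D}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\EE}{\mathsf E}
\newcommand{\TT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}
\title[The integral comparison of equivariant cobordism theories]{The integral comparison of motivic and geometric cobordism for group actions}
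\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a linear algebraic group $G$ act on a smooth scheme $X$ over a field of characteristic zero. Krishna showed that the rational equivariant motivic cobordism of $X$ is the inverse limit of the cobordism of the finite-dimensional Borel spaces. We find the integral form of this theorem: the inverse system is Mittag-Leffler exactly when certain subgroups of the higher Chow groups of fixed loci have primary torsion which is divisible up to bounded exponent. We deduce that $MGL^{2*,*}(BG)\cong\Omega^*(BG)$ for every $G$. The comparison for $BG$ holds in all bidegrees over an algebraically closed field. Over a number field it fails for a split reductive group at every prime dividing the torsion index.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, a linear algebraic group $G$ over $k$ and a smooth $G$-scheme $X$. The Borel space $X_G$ is a union of smooth schemes $X_i=X\times^GU_i$. Krishna \cite{K} attaches two theories to it, related by a map
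\[
\phi_X\colon MGL^{a,b}_G(X)=MGL^{a,b}(X_G)\longrightarrow mgl^{a,b}_G(X)=\varprojlim MGL^{a,b}(X_i).
\]
The first has the localization sequence. The second is geometric: by Levine's theorem \cite{Le}, $mgl_G^{2q,q}(X)$ is the equivariant algebraic cobordism $\Omega^q_G(X)$ of \cite{De,HM,K1}. The map $\phi_X$ is onto, with kernel $\varprojlim^1MGL^{a-1,b}(X_i)$. In this paper we determine when this inverse system is Mittag-Leffler with integer coefficients.

Krishna proved that $\phi_X$ is bijective with rational coefficients \cite[Theorem~10.2]{K}. For $X$ projective and $G$ split reductive, he showed that it suffices to invert the torsion index $t_G$ \cite[Corollary~11.7]{K}. Khan and Ravi \cite{KR} treated singular schemes rationally and raised the integral question. Their revised paper exhibits a failure of localization for $\Omega_G$, so some hypothesis is needed.

We identify this hypothesis. Call an abelian group \emph{$p$-tame} if its $p$-primary torsion is the direct sum of a divisible group and a group of finite exponent. Embed $G$ in $GL_n$, let $T$ be the diagonal torus and put $Y=GL_n\times^GX$. Our main result (Theorems~\ref{thm:torus} and \ref{thm:main}) is that the systems $\{MGL^{2q-j-1,q}(X_i)\}$, $q\in\Z$, are all Mittag-Leffler if and only if the groups
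\[
\ker\Big(\CH^q_{T/H}(Y^H,j)\to\prod_{D\supseteq H}\CH^q_{T/H}(Y^D,j)\Big)
\]
are $p$-tame, for all $q$, all primes $p$ and all $H\subseteq T$ with $\pi_0(H)$ a $p$-group. Here $D$ runs over subtori. If $k$ is countable or algebraically closed, this is also equivalent to the bijectivity of $\phi_X$ in the bidegrees $(2q-j,q)$. For tori we give a formula for $\ker\phi_X$ over any field.

The criterion holds whenever $G$ has finitely many orbits and either $j\le1$ or $k$ is algebraically closed (Theorem~\ref{thm:orbits}). In particular
\[
MGL^{2*,*}(BG)\cong\Omega^*(BG)
\]
integrally, for every $G$ and $k$. This is a motivic counterpart of Landweber's theorem \cite{La1} that $MU^*(BG)$ has no elements of infinite filtration.

For $j=2$ and $k$ a number field, the comparison fails for $BG$ as soon as $G(\ov k)$ has a finite abelian $p$-subgroup lying in no torus (Theorem~\ref{thm:sharp}). So the range $j\le1$ is optimal, and so is the ring $\Z[1/t_G]$ in Krishna's corollary. We do not know whether the criterion can fail over an algebraically closed field. Our theorem turns this into a question about Chow groups alone.

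The proof compares a scheme with its fixed loci. The detection result of Section~\ref{sec:loc} is in the spirit of Henn, Lannes and Schwartz \cite{HLS}. Section~\ref{sec:coh} extends Landweber's filtration theorem to modules presented in a bounded range of degrees; for $\Omega^*$ of a smooth variety, related results are due to Vishik \cite{Vi} and Sechin \cite{Se}. The systems of Section~\ref{sec:sys} are suggested by Greenlees's model for rational torus-equivariant spectra \cite{Gr}.

\section{Basic constructions}

Schemes are quasi-projective over $k$ and actions are linear. We use the Borel spaces and the basic properties of $MGL_G$ from \cite[\S\S2--7]{K}. The $X_i$ are compact in $\mathcal{SH}(k)$, so the ind-object $\{X_i\}$ depends only on $X_G$. For split tori, the bar construction is a functorial model of $X_G$ \cite[Proposition~3.2]{K}.

Let $R$ be a subring of $\Q$, and let $L$ be the Lazard ring over $R$, in degrees $\le0$. Put
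\[
M^G_j(X)=\bigoplus_{q\in\Z}MGL^{2q-j,q}(X_G;R),\qquad C^G_j(X)=\bigoplus_q\CH^q_G(X,j).
\]
Modules are graded. Limits, power series and functors on abelian groups are applied degreewise. Towers are regarded as pro-objects, so a tower is zero if each term receives a zero transition map.

\subsection{Torsion and completion}
We write $N[x]$ for the submodule killed by $x$. A module is \emph{bounded} if a nonzero integer kills it. A tower is \emph{pro-bounded} if each term receives a transition map with bounded image. A map is an \emph{$x$-isogeny} if a power of $x$ kills its kernel and cokernel. Equivalently, it has an inverse up to a power of $x$, so additive functors preserve $x$-isogenies. An \emph{isogeny} is an $x$-isogeny for some integer $x\ne0$.

\emph{Complete} always means derived complete \cite{GM}. Complete modules are closed under kernels, cokernels, extensions and products. The elements for which a given module is complete form an ideal. A complete complex with acyclic Koszul complex is acyclic (Nakayama's lemma).

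For a prime $p$ put $\EE B=\operatorname{Ext}(\Z/p^\infty,B)$ and $\TT B=\Hom(\Z/p^\infty,B)$. The functor $\EE$ is right exact, and $\TT$ is its only higher derived functor. Let $\wh M$ and $\wh C$ be the theories given by the $p$-completions of $MGL$ and $H\Z$. If $p\notin R^\times$, there is a natural exact sequence
\begin{equation}\label{eq:hat}
0\to\EE M_j\to\wh M_j\to\TT M_{j-1}\to0,
\end{equation}
and there is one for $C$ as well.

\begin{lem}\label{lem:tame}
A group $B$ is $p$-tame if and only if $\EE B$ has bounded torsion.
\end{lem}
\begin{proof}
The functor $\EE$ kills $p$-divisible groups and preserves torsion-free groups. So $\EE B$ has the same torsion as $\EE B'$, where $B'$ is the $p$-primary torsion of $B$ modulo its maximal divisible subgroup. The map $B'\to\EE B'$ is injective, and it is bijective if $B'$ is bounded.
\end{proof}

\subsection{Koszul towers}
Let $T$ be a split torus, and write $e(\chi)$ for the first Chern class of $\chi\in\wh T$. A basis $\chi_1,\dots,\chi_r$ gives $S:=M^T_0(k)=L[[t_1,\dots,t_r]]$, with $t_a=e(\chi_a)$. Put $I=(t_1,\dots,t_r)$ and $I^{[i]}=(t_1^i,\dots,t_r^i)$. The same objects for $T/H$ are written $S_H$, $I_H$. For an $S$-module $N$ put
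\[
\sK_s(N)=\{\Tor^S_s(N,S/I^{[i]})\}_i .
\]
These towers of Koszul homology groups are independent of the basis. If $N$ is $I$-complete, it is the derived limit of the Koszul complexes, whence
\begin{equation}\label{eq:lim}
\varprojlim\sK_1(N)=0,\qquad {\varprojlim}^1\sK_1(N)=\bigcap_iI^iN .
\end{equation}
The Milnor sequence shows that $M_j^T(X)$ and $\wh M^T_j(X)$ are $I$-complete.

Let $h$ be one of $M,\wh M,C,\wh C$, and let $V_a=\psi_a^{\oplus i}$ for characters $\psi_1,\dots,\psi_m$. The cube formed by the maps $S^0\to Th(V_a)$ gives a spectral sequence starting from Koszul homology,
\begin{equation}\label{eq:ss}
E^2_{s,l}=H_s\big(e(\psi_1)^i,\dots,e(\psi_m)^i;h^T_l(X)\big)\Longrightarrow h^T_{s+l}\Big(X\times\prod_a(V_a\setminus0)\Big).
\end{equation}
For $\psi_a=\chi_a$ the product is the standard $U_i=U_i(T)$. We then get a spectral sequence of towers $\sK_s(h^T_l(X))\Rightarrow\{h_{s+l}(X_i)\}$.

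For $n\ge1$, let $\langle n\rangle(\chi)\in S$ be the value of the series $[n](x)/x$ at $e(\chi)$. Let $\Theta$ be the set of products of such elements. It contains the positive integers, and each $\theta\in\Theta$ is congruent modulo $I$ to a positive integer $m$. A Koszul tower killed by $\theta$ is therefore pro-bounded. An $I$-complete module $N$ killed by $\theta$ is $m$-complete. It is thus the product of the modules $\EE N$ for $p\mid m$, and $\TT N=0$ for all $p$.

\begin{lem}\label{lem:koszul}
Let $\Sigma$ be $\Theta$ or $\{1\}$. If the towers $\sK_s(N)$, $s>0$, are killed by $\theta I^a$ with $\theta\in\Sigma$, then they are killed by an element of $\Sigma$.
\end{lem}
\begin{proof}
Work modulo the Serre class of towers killed by an element of $\Sigma$. Suppose $s>0$ is maximal with $\sK_s(N)\ne0$. Since $\{L\otimes^{\mathbf L}_SS/I^{[i]}\}\simeq L$, there is a spectral sequence $\Tor^S_b(L,\sK_c(N))\Rightarrow\Tor^S_{b+c}(L,N)$. Its corner term gives $\sK_s(N)[I]\cong\Tor^S_{r+s}(L,N)=0$, up to a shift of grading. But $\sK_s(N)$ is killed by $I^a$, so it vanishes.
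\end{proof}

A closed subgroup $H\subseteq T$ is \emph{$p$-toral} if $\pi_0(H)$ is a $p$-group. Given a finite set $\Delta\subset\wh T$ and $H\subseteq H'$, let $e_{H,H'}\in S_H$ be the product of the $e(\chi)$ over those $\chi\in\Delta$ which are trivial on $H$ but not on $H'$.

\begin{lem}\label{lem:nil}
\textup{(1)} An ideal containing a power of $e_{1,D}$ for each subtorus $D\neq1$ contains $\theta I^a$ for some $\theta\in\Theta$ and some $a$.

\textup{(2)} If $R=\Z_{(p)}$, an ideal containing a power of $e_{1,H}$ for each $p$-toral $H\ne1$ contains a power of $I$.
\end{lem}
\begin{proof}
Let $\fp$ be a prime not containing $I$. Then $\{\chi:e(\chi)\in\fp\}$ is a proper subgroup $\wh{T/H}$ of $\wh T$, and $e_{1,H}\notin\fp$. If $\fp\cap\Theta=\emptyset$, then $H$ is a torus. In case (2) the element $\langle n\rangle(\chi)$ is a unit for $p\nmid n$, so $H$ is $p$-toral.
\end{proof}

\section{Localization for torus actions}\label{sec:loc}

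In this section we control the Koszul towers up to an element of $\Theta$. Let $X$ be a smooth $T$-scheme. By the generic slice theorem \cite[Proposition~4.10]{Th}, it has a finite filtration by closed invariant subsets with strata $Y\times T/H_0$, where $Y$ is smooth with trivial action. After refining, the normal bundle of each stratum comes from a representation $\nu$.

Choose $\Delta$ to contain the weights of $\nu$ and a basis of $\wh{T/H_0}$, for every stratum. Let $\sD$ be the finite set of identity components of the groups $\bigcap_{\chi\in\Delta'}\ker\chi$, $\Delta'\subseteq\Delta$. Every subtorus lies in a member of $\sD$ with the same fixed locus.

\begin{lem}\label{lem:loc}
There is an $a$ such that, for all $K\subseteq H\subseteq H'$, the kernel and cokernel of $h_j^{T/K}(X^H)\to h_j^{T/K}(X^{H'})$ are killed by $e_{H,H'}^a$.
\end{lem}
\begin{proof}
It suffices to treat cohomology with supports in one stratum. If $H'\subseteq H_0$, purity identifies the map with multiplication by the Euler class of $\nu^H/\nu^{H'}$. If $H\not\subseteq H_0$, both sides vanish. Otherwise the target vanishes, and a basis character of $T/H_0$ is nontrivial on $H'$. Its Chern class divides $e_{H,H'}$ and kills the source.
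\end{proof}

If $K\subseteq D$ and $D/K$ is connected, then $S_K=S_D[[u]]$ for finitely many variables $u$. A \emph{toral family} consists of $S_D$-modules $N_D$, indexed by the subtori, and $e_{K,D}$-isogenies $N_K\to N_D[[u]]$ for $K\subseteq D$. By Lemma~\ref{lem:loc}, the modules $h_j^{T/D}(X^D)$ form one.

\begin{lem}\label{lem:toral}
Let $(N_D)$ be a toral family.
\begin{enumerate}
\item For any additive functor $F$ on abelian groups, an element of $\Theta$ kills $\sK_s(FN_1)$ for all $s>0$.
\item For each $a$, the map $N_1[I^a]\to N_1/I^{[i]}N_1$ has bounded kernel for $i\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use induction on $\dim T$, and let $D\ne1$. The Koszul complex of $u^i$ on $N_D[[u]]$ is a split resolution of $N_D[u]/(u^i)$ over $S_D$. So an element of $\Theta$ which kills $\sK_s(FN_D)$, formed over $S_D$, also kills $\sK_s(F(N_D[[u]]))$. Its product with a power of $e_{1,D}$ kills $\sK_s(FN_1)$. Now apply Lemmas~\ref{lem:nil} and \ref{lem:koszul}.

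(2) By (1), the higher Koszul towers of $N_1/N_1[I^a]$ are killed by some $\theta I^b$. They are pro-bounded by Lemma~\ref{lem:koszul}. The first of them maps onto the tower of kernels in question.
\end{proof}

\begin{prop}\label{prop:detect}
Let $h$ be $M$ or $C$ and fix $j$. Put $W_D=X^D\times U_i(T/D)$ with $i\gg0$. For $D_0\in\sD$ and $H\subseteq D_0$, an element of $\Theta$ kills the kernel of
\[
h_j^{T/H}(X^{D_0})\to\bigoplus_{D\in\sD,\ D\supseteq D_0}h_j^{T/H}(W_D).
\]
Hence this map is injective on $\TT h_j$, and for $h=C$ its kernel is bounded.
\end{prop}
\begin{proof}
Passing from $T/D_0$ to $T/H$ only adjoins variables. So we may take $H=D_0$ and use descending induction on $D_0$. After multiplication by an element of $\Theta$, the kernel restricts to zero on $X^D$ for all subtori $D\supsetneq D_0$. By Lemmas~\ref{lem:loc} and \ref{lem:nil}, a further such multiple lies in $N[I_{D_0}^a]$, where $N=h_j^{T/D_0}(X^{D_0})$ and $a$ is independent of $i$. By Lemma~\ref{lem:toral} and \eqref{eq:ss}, the map $N[I_{D_0}^a]\to h_j^{T/D_0}(W_{D_0})$ has bounded kernel for $i\gg0$. This proves the first assertion. For the rest, the kernel is complete, and $\Theta$ acts on Chow groups through integers.
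\end{proof}

\section{Modules with cohomology operations}\label{sec:coh}

In this section and the next, $R=\Z_{(p)}$. The cobordism of a variety need not be finitely generated over $L$. We show that the Landweber--Novikov operations $s_\omega$ make up for this. They act on $MGL$ \cite{NSO}. The total operation $\sigma=\sum s_\omega b^\omega$ is multiplicative, and $\sigma(e)=e\,(1+b_1e+b_2e^2+\cdots)$ for a first Chern class $e$.

A module \emph{with operations}, over $L$ or $S$, carries additive maps $s_\omega$ of degree $|\omega|$ which satisfy $s_0=1$ and the Cartan formula. An element killed by all $s_\omega$ with $\omega\ne0$ is \emph{primitive}. Let $v_0=p,v_1,v_2,\dots$ be the usual generators, and put $\fa_n=(v_0,\dots,v_{n-1})$. By \cite{La2}, a nonzero homogeneous primitive element of $L/\fa_n$ is a unit times a power of $v_n$.

\subsection{Coherent modules}
A module is \emph{boundedly generated} if it has generators in finitely many degrees. It is \emph{boundedly presented} if the same holds for the relations. In short exact sequences these notions behave like finite generation and presentation. A boundedly presented $L$-module with operations is called \emph{coherent}.

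\begin{prop}\label{prop:coh}
Coherent modules are closed under kernels, cokernels and extensions of modules with operations. A bounded coherent module has a finite filtration whose quotients are free over various $L/\fa_n$, $n\ge1$.
\end{prop}
\begin{proof}
Let $\Lambda\subset L$ be the polynomial subring generated in degrees $\ge-d$, for some $d$. It is stable under the operations, and $L$ is free over it. Call a coherent module $A$ \emph{good} if, for every boundedly generated stable submodule $P$, the module $P$ is coherent and $A/P$ has a finite filtration with quotients $L/\fa_n\otimes B$, $n\geq0$. Here $B$ denotes a $\Z_{(p)}$-module in one degree. Use the same definition over $\Lambda$. An extension $A$ of good modules $A'$ and $A/A'$ is good, because the image of $P$ in $A/A'$ is boundedly presented and so $P\cap A'$ is boundedly generated.

Let $n_0$ be least with $v_{n_0}\notin\Lambda$, and put $\Lambda_n=\Lambda/\fa_n$ for $n\le n_0$. We prove by descending induction that $\Lambda_n\otimes B$ is good. We may assume $pB=0$ if $n>0$. Put $v=v_n$ for $n<n_0$, and $v=1$ for $n=n_0$.

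Suppose $Q\subseteq\Lambda_n^m$ is a stable submodule on which no nonzero linear form with constant coefficients vanishes. Then $Q\supseteq v^c\Lambda_n^m$ for some $c$. Indeed, a nonzero element of $Q$ of highest degree is primitive, so it is a power of $v$ times a unimodular constant vector $\lambda$. Now divide by $\Lambda_n\lambda$ and use induction on $m$.

Apply this to the stable submodule generated by $(r_1,\dots,r_m)$, where the $r_a$ are the monomials of a given degree. We obtain operators, built from the $s_\omega$ and multiplications, which send any chosen $r_a$ to $v^c$ and the others to zero. Let $P\subseteq\Lambda_n\otimes B$ be boundedly generated and stable, and let $W\subseteq B$ be spanned by the coefficients of its generators. These operators show that, for some $c$,
\begin{equation}\label{eq:sandwich}
v^c(\Lambda_n\otimes W)\subseteq P\subseteq\Lambda_n\otimes W.
\end{equation}
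This settles the case $n=n_0$. For $n<n_0$, the module $(\Lambda_n\otimes W)/v^c$ is good by induction. Applying this to the image of $P$ completes the step.

A boundedly generated stable submodule of $L\otimes B$ is defined over $\Lambda$ for large $d$. Hence $L\otimes B$ is good. A coherent module $A$ is a quotient of the good module $L\otimes A^{\ge q}$, with diagonal operations and $q\ll0$, by a boundedly generated stable submodule. So $A$ is good, and both assertions follow.
\end{proof}

Put $\ov A=A/L^{<0}A$ and $F^qA=L\cdot A^{\ge q}$. For coherent $A$ this is a finite filtration by coherent submodules.

\begin{lem}\label{lem:isog}
Let $A$ be coherent.
\begin{enumerate}
\item The surjection $L\otimes\ov A^q\to\gr_F^qA$ is an isogeny.
\item There is an $L$-linear isogeny $L\otimes\ov A\to A$ inducing a power of $p$ on $\ov A$. Hence $A\mapsto\ov A$ is exact up to isogeny on coherent modules.
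\item The modules $\EE A$ and $\TT A$ are coherent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The kernel vanishes in degree $q$, so $p^cW=0$ in \eqref{eq:sandwich}.

(2) The $s_\omega$ define a map $A^q\to\bigoplus_\omega\ov A^{q+|\omega|}$, which is triangular for $F$. Characteristic numbers form a basis of the rational dual of $L^{-n}$, so by (1) this map is an isogeny. Hence $A^q\to\ov A^q$ has an additive section up to a power of $p$. Extend these sections $L$-linearly and apply (1). It follows that $\Tor_1^L(A,\Z_{(p)})$ is bounded.

(3) This is clear for $L\otimes B$ and for bounded modules. The general case follows from (1), Proposition~\ref{prop:coh} and the six-term sequence of $\TT$ and $\EE$.
\end{proof}

\begin{lem}\label{lem:scheme}
For a smooth scheme $Y$, the modules $A=\wh M_j(Y)$ and $A=\TT M_j(Y)$ are coherent. The natural map from $\ov A$ to $\wh C_j(Y)$, respectively $\TT C_j(Y)$, is an isogeny.
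\end{lem}
\begin{proof}
The slices of $MGL_{(p)}$ are $\Sigma^{2n,n}H(L^{-n})$, and the slice spectral sequence converges strongly \cite[\S8]{Ho}. Summed over all weights, its terms contributing to $M_j(Y)$ are $L\otimes\CH^c(Y,j)$ with $0\le c\le\dim Y+j$. The differentials preserve the weight, lower $j$ by one and raise $c$. The $s_\omega$ and the elements of $L$ act on the slice tower. Since $\operatorname{End}(H\Z)=\Z$, they act on these terms through the factor $L$. So $M_j(Y)$ is coherent by Proposition~\ref{prop:coh}.

The functor $A\mapsto\ov A$ is exact up to isogeny and takes the $c$-th term to a group of weight $c$. Thus it kills the differentials up to isogeny, and $\ov{M_j(Y)}\to C_j(Y)_{(p)}$ is an isogeny. Now use Lemma~\ref{lem:isog} and \eqref{eq:hat}.
\end{proof}

\subsection{Change of torus}
If $N$ is an $S$-module with operations, then $\Tor^S_*(N,L)$ has operations too: twist $\sigma$ by $\sigma(t_a)/t_a$ on the $a$-th Koszul generator.

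\begin{lem}\label{lem:fin}
If $N/IN$ is boundedly presented and $\Tor_1^S(N,L)$ is boundedly generated, then $A=N/I^{[i]}N$ is boundedly presented over $L$.
\end{lem}
\begin{proof}
The Tor sequence shows that $A$ satisfies the same hypotheses. Write $A=F/P$ with $F$ free and boundedly generated over $L[t]$. Then $P/IP$ is boundedly generated. For large $a$ we have $I^aF\subseteq P$, and $P/I^aF$ is a quotient of $P/I^aP$. So it is boundedly generated over $L$.
\end{proof}

For closed subgroups $K\subseteq H$ and an $S_H$-module $A$, let $\sK^K_s(A)$ be the tower $\{\Tor_s^{S_H}(A,S_K/I_K^{[i]})\}$. Let $\beta^K(A)$ be the derived $I_K$-completion of $A\otimes^{\mathbf L}_{S_H}S_K$.

\begin{lem}\label{lem:base}
Let $A$ be an $S_H$-module with operations which is coherent and killed by a power of $I_H$.
\begin{enumerate}
\item If $A$ is bounded or $A=L$, then $\sK^K_s(A)=0$ for $s>0$.
\item A nonzero integer kills $\sK^K_2(A)$.
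\item If $A$ is $p$-complete, then $\beta^K(A)$ has homology only in degree zero.
\end{enumerate}
\end{lem}
\begin{proof}
Replacing $A$ by $\gr_F^qA$, we may assume $I_HA=0$. In suitable bases, the towers are then the Koszul homology of $[n_1](t_1),\dots,[n_m](t_m)$ on $A[t]/(t^i)$, with $n_a\ge1$.

(1) We treat one variable at a time. It suffices to show, for $A$ coherent with bounded torsion, that the kernels of $[n](t)$ on $A[t]/(t^i)$ form a zero tower, and that each cokernel is coherent with bounded torsion. The cokernel is coherent, and it is the sum of $A$ and a module killed by $n^i$. For the kernels, Proposition~\ref{prop:coh} lets us assume that $A$ is torsion-free or free over some $L/\fa_b$. The series $[n](t)$ is nonzero over the domain $L/\fa_b$. So in both cases its first nonzero coefficient, say that of $t^d$, acts injectively on $A$. The kernel then lies in $t^{i-d}A[t]/(t^i)$.

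(2) By (1), we have
\begin{equation}\label{eq:tor}
\sK_s^K(L\otimes B)=\{\Tor_s^{\Z}(B,F_i)\},\qquad F_i=S_K/(I_H,I_K^{[i]}).
\end{equation}
Now use Lemma~\ref{lem:isog}.

(3) The bounded case follows from (1). In each weight, $\beta^K(L\otimes B)$ is $\Hom(C^\bullet,B)$, for a bounded complex $C^\bullet$ of free $\Z_{(p)}$-modules independent of $B$. The case $B=\Z/p$ shows that $H^s(C^\bullet)$ is divisible for $s\ge1$ and uniquely divisible for $s\ge2$. By universal coefficients, (3) holds for $L\otimes B$ when $B$ is $p$-complete. In general, Lemma~\ref{lem:isog}(1) gives a map $A\to L\otimes\ov A^q$ with bounded coherent kernel and cokernel. As $\ov A^q$ is $p$-complete, the assertion follows.
\end{proof}

\section{Constructible systems}\label{sec:sys}

We now place the groups $\wh M_j^{T/K}(X^H)$ in an abelian category on which the Koszul towers can be computed.

\begin{defn}
A \emph{system} $N$ assigns to each pair $K\subseteq H$ of $p$-toral subgroups an $S_K$-module with operations $N(K,H)$, complete for $p$ and $I_K$. For $K'\subseteq K\subseteq H\subseteq H'$ it has transitive $S_K$-linear maps $N(K,H)\to N(K',H')$ commuting with the operations. Write $N_H=N(H,H)$. The system is \emph{constructible} if:
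\begin{enumerate}
\item[(a)] the maps $\Tor_*^{S_H}(N_H,L)\to\Tor_*^{S_K}(N(K,H),L)$ are bijective;
\item[(b)] for some $\Delta$ and $a$, the kernel and cokernel of every map $N(K,H)\to N(K,H')$ are killed by $e_{H,H'}^a$;
\item[(c)] the modules $\Tor_s^{S_H}(N_H,L)$ are coherent.
\end{enumerate}
\end{defn}

By Nakayama's lemma, (a) means that $N(K,H)=\beta^K(N_H)$. It implies $\sK_s(N(K,H))=\sK_s^K(N_H)$. It also implies that the $N_{H'}$ with $H'/H$ connected form a toral family for $T/H$. If two terms of a short exact sequence of systems are constructible, so is the third.

Given $\Delta$, let $\ov H\supseteq H$ be the largest $p$-toral subgroup on which every $\chi\in\Delta\cap\wh{T/H}$ is trivial. Call $H$ \emph{saturated} if $H=\ov H$. There are finitely many saturated subgroups, and $N(K,H)=N(K,\ov H)$. So $N(K,H)$ vanishes if and only if $N_{\ov H}$ does. The same holds for acyclicity of bounded complexes of constructible systems.

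\begin{thm}\label{thm:abelian}
The homology systems of a bounded complex $C$ of constructible systems are constructible.
\end{thm}
\begin{proof}
Condition (b) passes to homology, with a fixed $\Delta$. Let $\sZ(C)$ be the set of saturated subgroups contained in some $H$ for which $C_H$ is not acyclic. We use induction on its size. Let $H_0$ be a maximal element.

By (b) and Lemma~\ref{lem:nil}, a power of $I_{H_0}$ kills the homology modules $A_n$ of $C_{H_0}$. The hyper-Tor modules of $C_{H_0}$ with $L$ are coherent. For the lowest nonzero $A_n$, the module $\Tor_0(A_n,L)$ is one of them, and $\Tor_1(A_n,L)$ is a quotient of another. So $A_n$ is coherent by Lemma~\ref{lem:fin}, and hence so are all its Tor modules. Truncating and repeating, we find that every $A_n$ is coherent.

Put $C^0(K,H)=C(K,HH_0)$. This is a complex of constructible systems. Its homology system $P=H_n(C^0)$ vanishes at $(K,H)$ unless $H\subseteq H_0$. In that case it equals $\beta^K(A_n)$, by Lemma~\ref{lem:base}(3). So $P$ is constructible.

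The fibre $C'$ of $C\to C^0$ has $\sZ(C')\subseteq\sZ(C)\setminus\{H_0\}$, so its homology is constructible. By the long exact sequence, it remains to show that the image of $\partial\colon P\to N'=H_{n-1}(C')$ is constructible. Since $N'(K,H_0)=0$, there is an $a$ such that $f_H=e_{H,H_0}^a$ kills $N'(K,H)$ for all $K\subseteq H\subseteq H_0$.

Define a system $P'$ with the same modules as $P$, as follows. Shift the grading of $P(K,H)$ by $\deg f_H$, twist $\sigma$ by $\sigma(f_H)/f_H$, and multiply the structure map for $H\subseteq H'\subseteq H_0$ by $e^a_{H,H'}=f_H/f_{H'}$. Then $P'$ is constructible. Multiplication by $f_H$ is a morphism $P'\to P$, bijective at $H=H_0$. By induction its cokernel $P''$ is constructible, and $\sZ(P'')\subseteq\sZ(C)\setminus\{H_0\}$. Now $\partial$ factors through $P''$, and the induction hypothesis applies to the complex $P''\to N'$.
\end{proof}

\subsection{Vanishing of Koszul towers}
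Let $N$ be constructible. Applying the theorem to $N[p^{a+1}]/N[p^a]$ shows that a bound for the torsion of $N_{\ov H}$ is also a bound for the torsion of $N(K,H)$.

\begin{prop}\label{prop:vanish}
If $N$ is constructible, then $\sK_s(N_1)=0$ for $s\ge2$. If all $N_H$ have bounded torsion, then also $\sK_1(N_1)=0$.
\end{prop}
\begin{proof}
Suppose first that $N$ is bounded. We show that $\sK_s(N(K,H))=0$ for $s>0$, by descending induction on the saturated subgroup $H$. For $K=H$, these towers are killed by a power of $I_H$, by (b) and Lemma~\ref{lem:nil}. So they vanish by Lemma~\ref{lem:koszul}. Hence $\{N_H\otimes^{\mathbf L}S_H/I_H^{[a]}\}\simeq\{N_H/I_H^{[a]}\}$. For fixed $i$, a power of $I_H$ kills $S_K/I_K^{[i]}$. It follows that, for large $a$, the map
\[
\Tor_s^{S_H}(N_H,S_K/I_K^{[i]})\to\Tor_s^{S_H}(N_H/I_H^{[a]},S_K/I_K^{[i]})
\]
is injective. By Lemmas~\ref{lem:fin} and \ref{lem:base}(1), the target receives a zero transition map. So does the source, which completes the induction.

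In general, apply this to $N[p^a]$ and $N/p^a$. We find that every $p^a$ is an epimorphism on $\sK_s(N_1)$ for $s\ge2$, and also for $s=1$ if $N$ is torsion-free. These towers are pro-bounded by Lemma~\ref{lem:toral}, so they vanish. A system with bounded torsion is an extension of a torsion-free one by a bounded one.
\end{proof}

\subsection{A criterion for bounded torsion}
Since $N_H/I_H$ is boundedly generated, the tower $\{\ov{N_H/I_H^{[i]}}\}$ is eventually constant in each degree $q$. Let $c^q_H(N)$ be its stable value. The towers $\sK_1(N_H)$ are pro-bounded. So by Lemma~\ref{lem:isog}, the functor $c_H^q$ is exact up to isogeny on constructible systems.

\begin{prop}\label{prop:crit}
For a constructible system $N$, the following are equivalent.
\begin{enumerate}
\item Every $N_H$ has bounded torsion.
\item Every $c_H^q(N)$ has bounded torsion.
\end{enumerate}
If they fail and $N_1$ is killed by some $\theta\in\Theta$, then the tower $\sK_1(N_1)^q$ is nonzero for all $q\gg0$.
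\end{prop}
\begin{proof}
Assume (1). To prove (2), we may assume that $N$ is torsion-free. The torsion of $\sK_0(N_H)$ is then a quotient of $\sK_1(N_H\otimes\Q/\Z)$, which is pro-bounded by Lemma~\ref{lem:toral}. Take $i'\gg i\gg0$. By Lemma~\ref{lem:isog}(2), multiplication by some power of $p$ factors as
\[
c_H^q(N)\to (N_H/I_H^{[i']})^q\to (N_H/I_H^{[i]})^q\to c^q_H(N).
\]
The middle map takes the torsion to a bounded group. This proves (2).

Now suppose that (1) fails. Let $H$ be a maximal saturated subgroup for which $N_H$ has unbounded torsion. By (b) and Lemma~\ref{lem:nil}, this torsion is killed by some $p^aI_H^a$. Hence $A=N_H[I_H]$ has unbounded torsion. It is coherent, being the top Tor module in (c). By Lemma~\ref{lem:toral}(2), the map $A\to A_1=N_H/I_H^{[i]}$ has bounded kernel for some $i$.

Choose $q_1$ with $F^{q_1}A_1=0$, and put $A_2=N_H/I_H^{[i']}$ with $i'\gg0$. The map $A\to A_1$ factors through $A_2/F^{q_1}A_2$. This module has a finite filtration with quotients isogenous to modules $L\otimes c_H^q(N)$. So (2) fails.

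Assume also that $\theta N_1=0$, and write $e=e_{1,H}^a$ with $a$ large. Suppose $H$ were connected. Then $\theta e$ would kill $A[[u]]\subseteq N(1,H)$, and its image in $L[[u]]$ is nonzero. So a nonzero element of $L$ would kill $A$, and $A$ would be bounded by Lemma~\ref{lem:isog}(2). Thus $H$ is disconnected.

Choose a graded piece $B$ of $\ov A$ with unbounded torsion. By Lemmas~\ref{lem:isog}(2) and \ref{lem:base}(2), an integer kills the kernel of $\sK_1^1(L\otimes B)\to\sK_1^1(A_1)$. By \eqref{eq:tor}, the same is then true for
\[
\{\Tor_1^\Z(B,F_i)\}\to\sK_1^1(N_H)=\sK_1(N(1,H)),\qquad F_i=S/(I_H,I^{[i]}).
\]
Multiplication by $e$ on the target factors through $\sK_1(N_1)$. So it suffices to show, for each $n\ge1$, that no nonzero integer multiple of $e$ kills $\{\Tor_1^\Z(B,F_i^n)\}$.

Take a character $\chi$ whose restriction to $H$ is nontrivial of finite order. Then $x=e(\chi)^n$ is a torsion element of every $F_i$. We claim that the order of $ex$ in $F_i$ tends to infinity (compare \cite{tD}). Choose a formal group law of height $r$ over $\Z_p$. Its torsion points form a group $(\Q_p/\Z_p)^r$. Since $H$ is $p$-toral, some homomorphism from $\wh H$ to this group is nonzero on the finitely many characters occurring in $ex$. Evaluating power series gives an $I$-adically continuous ring map from $S/I_HS$ to a finite extension of $\Q_p$. It does not kill $ex$, which proves the claim.

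The functor $\Tor_1^\Z(B,-)$ is left exact. So the cyclic groups generated by $x$ and by $ex$ give two subtowers of $\{\Tor_1^\Z(B,F_i)\}$, and $e$ maps the first isomorphically onto the second. Both are isomorphic to the tower $\{B[p^b]\}_b$ with transition maps $p$. No nonzero integer kills this tower, because $B$ has unbounded torsion.
\end{proof}

\begin{lem}\label{lem:geom}
For a smooth $T$-scheme $X$, the groups $\wh M_j^{T/K}(X^H)$ form a constructible system $\wh{\mathbf M}_j(X)$. The natural maps $c_H^q(\wh{\mathbf M}_j(X))\to\wh C_j^{T/H}(X^H)^q$ are isogenies.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:abelian} and the five lemma, it suffices to treat cohomology with supports in a stratum $Y\times T/H_0$. Condition (b) was checked in Lemma~\ref{lem:loc}. The system vanishes unless $H\subseteq H_0$. In that case apply \eqref{eq:ss} to $Y$, the torus $T/K$, and a basis $\psi$ of $\wh{T/H_0}$, with $i=1$. It degenerates by Lemmas~\ref{lem:scheme} and \ref{lem:base}(3). So the value at $(K,H)$ is $\beta^K(\wh M_j(Y))$, up to the Thom shift. This gives (a) and (c).

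The functor $c_H$ takes this system to $\ov{\wh M_j(Y)}[t]/(c_1(\psi))$. The corresponding spectral sequence for $\wh C$ has $E^2_{0,j}=\wh C_j(Y)[t]/(c_1(\psi))$. Its other columns are bounded, since $c_1(\psi_a)=n_at_a$ in suitable bases. Now use Lemma~\ref{lem:scheme}.
\end{proof}

\section{The comparison theorem for torus actions}

We return to an arbitrary ring $R\subseteq\Q$. Fix a smooth $T$-scheme $X$, with $\Delta$, $\sD$ and $W_D$ as in Section~\ref{sec:loc}, and write $M_l=M^T_l(X)$. For a closed subgroup $H$ put
\[
P^q_H(X,j)=\ker\Big(\CH^q_{T/H}(X^H,j)\to\prod_{D\supseteq H}\CH^q_{T/H}(X^D,j)\Big).
\]
Here $D$ runs over the subtori containing $H$, or equivalently over those in $\sD$.

\subsection{The $\theta$-torsion of equivariant cobordism}
Let $\theta=\prod\langle n_a\rangle(\chi_a)$ for some characters $\chi_a$. Let $V$ and $V'$ be the representations with weights $\chi_a$ and $n_a\chi_a$. The map $(z_a)\mapsto(z_a^{n_a})$ induces $Th(V)\to Th(V')$, which is multiplication by $\theta$ on Thom classes. Let $Q^H$ be the desuspended cone of
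\[
X^H_+\wedge Th(V^H)\to X^H_+\wedge Th(V'^H).
\]
Suppressing shifts of grading, we have exact sequences
\begin{equation}\label{eq:theta}
0\to M_l/\theta\to M_l^T(Q^1)\to M_{l-1}[\theta]\to0.
\end{equation}

Fix a prime $p\notin R^\times$. By Theorem~\ref{thm:abelian}, both assertions of Lemma~\ref{lem:geom} extend to the systems $\wh{\mathbf M}_l(X_+\wedge ThV)$ and $\wh{\mathbf M}_l(Q)$. They also hold for the quotient $\mathbf T_{l-1}(D)$ of $\wh{\mathbf M}_l(W_{D+}\wedge ThV)$ given by \eqref{eq:hat}. Indeed, its value at $(K,H)$ is $\TT M_{l-1}(W_D/T)[[u]]$ if $H\subseteq D$ and zero otherwise, so Lemma~\ref{lem:scheme} applies. We obtain constructible systems
\begin{align*}
\mathbf E_l&=\ker\Big(\wh{\mathbf M}_l(X_+\wedge ThV)\to\bigoplus_{D\in\sD}\mathbf T_{l-1}(D)\Big),\\
\mathbf N_{l-1}&=\operatorname{coker}\big(\mathbf E_l\to\wh{\mathbf M}_l(Q)\big).
\end{align*}

\begin{lem}\label{lem:theta}
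The image and cokernel of $\mathbf E_l\to\wh{\mathbf M}_l(Q)$ take the values $\EE(M_l/\theta)$ and $\EE(M_{l-1}[\theta])$ at $(1,1)$.
\end{lem}
\begin{proof}
The smallest member of $\sD$ acts trivially on $X$. So $\mathbf E_l(1,1)=\EE M_l$, by Proposition~\ref{prop:detect} and \eqref{eq:hat}. The terms of \eqref{eq:theta} are $I$-complete and killed by $\theta^2$, so $\TT$ vanishes on them. Hence $\wh M^T_l(Q^1)$ is an extension of $\EE(M_{l-1}[\theta])$ by $\EE(M_l/\theta)$. Finally, $\EE M_l$ maps onto $\EE(M_l/\theta)$.
\end{proof}

\begin{lem}\label{lem:chow}
There is a product $\theta_0\in\Theta$ with the following property. If the factors of $\theta$ include those of $\theta_0$, and $H$ is $p$-toral, then all $c^q_H(\mathbf N_j)$ have bounded torsion if and only if all $P^q_H(X,j)$ are $p$-tame.
\end{lem}
\begin{proof}
In this proof, boundedness is meant degree by degree. Put $C_l=C_l^{T/H}(X^H)$, $C'_l=C_l^{T/H}(Q^H)$ and $P=P^*_H(X,j)$. There are exact sequences
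\[
0\to C_l/g\to C'_l\to C_{l-1}[g]\to0.
\]
Here $g$ is a positive integer times the product of the linear forms $c_1(n_a\chi_a)$, over those $a$ for which $n_a\chi_a$ is trivial on $H$ and $\chi_a$ is not.

We first choose $\theta_0$ so that $gP$ is bounded. Let $n$ kill the component groups of all intersections of kernels of characters in $\Delta$. Let $\theta_1$ be the product of the $\langle n\rangle(\chi)$, where $\chi$ runs over a basis of $\wh{T/D}$ for each $D\in\sD$. Let $g_1$ be the corresponding polynomial. By Lemma~\ref{lem:loc}, $P$ is killed by the ideal $J$ generated by the $e_{H,D}^a$, for subtori $D\supseteq H$.

Let $\fp$ be a prime of $\operatorname{Sym}(\wh T)_\Q$ containing $J$. Let $H'$ be the common kernel of the characters in $\Delta\cap\wh{T/H}$ which lie in $\fp$, and let $D$ be its identity component. Then $H\not\subseteq D$, since otherwise $e_{H,D}\notin\fp$. So a basis character $\chi$ of $T/D$ is nontrivial on $H$. The character $n\chi$ is trivial on $H'$, so it lies in $\fp$ and divides $g_1$. Thus $g_1$ is in the radical of $J_\Q$. As $H$ varies, only finitely many pairs $(J_\Q,g_1)$ occur. So a high power of $\theta_1$ serves as $\theta_0$.

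Each linear factor of $g$ is nontrivial on every subtorus $D\supseteq H$. It therefore has bounded kernel on $C_j^{T/H}(X^D)=C_j^{T/D}(X^D)[u]$. Hence the subgroups $P$, $C_j[g]$ and $C_j[g^2]$ of $C_j$ agree up to bounded groups. By Proposition~\ref{prop:detect}, so does
\[
P'=\ker\Big(C_j\to\bigoplus_{D\in\sD,\ D\supseteq H}C_j^{T/H}(W_D)\Big).
\]
Since $C_j[g]\cap gC_j=g\cdot C_j[g^2]$ is bounded, the map $P'\to C_j'$ has bounded kernel. So $\TT P'\to\TT C_j'$ is injective. Its cokernel has bounded torsion, as $\TT$ is left exact with torsion-free values.

By exactness of $c_H$, the group $c_H(\mathbf N_j)$ is isogenous to $\operatorname{coker}(E'\to\wh C'_{j+1})$, where $E'\subseteq\wh C_{j+1}$ is the preimage of $\TT P'$. Put $B=\operatorname{coker}(\EE C_{j+1}\to\wh C'_{j+1})$. Right exactness of $\EE$ gives
\[
0\to\EE(C_j[g])\to B\to\TT C_j'\to0.
\]
So $c_H(\mathbf N_j)$ is isogenous to $B/\TT P'$, an extension of $\TT C'_j/\TT P'$ by $\EE(C_j[g])$. It has bounded torsion if and only if $\EE P$ does. Now apply Lemma~\ref{lem:tame}.
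\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:torus}
Let $X$ be a smooth $T$-scheme and $j\geq0$. Consider the following conditions.
\begin{enumerate}
\item For each prime $p\notin R^\times$, the groups $P_H^q(X,j)$ are $p$-tame for all $q$ and all $p$-toral $H$.
\item The tower $\{MGL^{2q-j-1,q}(X_i;R)\}$ is Mittag-Leffler for all $q$.
\item The map $\phi_X$ with coefficients in $R$ is bijective in bidegree $(2q-j,q)$ for all $q$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $k$ is countable or algebraically closed, all three are equivalent. Condition \textup{(1)} holds at all but finitely many primes. Over any field, there is a $\theta\in\Theta$ for which
\[
\ker\big(\phi_X|M^T_j(X)\big)=\bigcap_{n\ge1}n\cdot M^T_j(X)[\theta].
\]
\end{thm}
\begin{proof}
Given $l$, choose a multiple $\theta$ of $\theta_0$ which kills $\sK_s(M_l)$ for $s>0$ (Lemma~\ref{lem:toral}). Write $\theta\equiv m\pmod I$. The modules $M_l/\theta$ and $M_l[\theta]$ are the products of their $p$-completions for $p\mid m$. By Lemma~\ref{lem:theta} and Proposition~\ref{prop:vanish}, their towers $\sK_s$ vanish for $s\ge2$.

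So $\sK_s(\theta M_l)\to\sK_s(M_l)$ is injective for $s\ge1$. Since $\theta$ kills the target, the map $\sK_s(M_l)\to\sK_s(\theta M_l)$ is zero. Thus $\sK_s(M_l[\theta])\to\sK_s(M_l)$ is onto. It follows that $\sK_s(M_l)$ and $\sK_s(\theta M_l)$ vanish for $s\ge2$, and that $\sK_1(M_l)=\sK_1(M_l[\theta])$. This holds for every $l$. So \eqref{eq:ss} reduces to exact sequences of towers
\begin{equation}\label{eq:ses}
0\to\sK_0(M_{l+1})\to\{M_{l+1}(X_i)\}\to\sK_1(M_l[\theta])\to0.
\end{equation}

Take $l=j$. The first tower has surjective transition maps. By \eqref{eq:lim} the last has limit zero, so in a given degree it is Mittag-Leffler if and only if it is zero. Hence (2) says that $\sK_1(\EE(M_j[\theta]))$ vanishes in each degree, for each $p\notin R^\times$. By Propositions~\ref{prop:vanish} and \ref{prop:crit}, this means that all $c^q_H(\mathbf N_j)$ have bounded torsion. By Lemma~\ref{lem:chow}, that is condition (1). For $p\nmid m$ the module $\EE(M_j[\theta])$ is zero, so (1) holds at $p$.

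The Milnor sequence gives $(2)\Rightarrow(3)$. Conversely, a tower of countable groups with vanishing $\varprojlim^1$ is Mittag-Leffler \cite{Gray}. The last tower in \eqref{eq:ses} is pro-bounded, so it is isomorphic to a tower of quotients of groups $M_{j+1}(X_i)/n$. These are countable if $k$ is countable, by the slice spectral sequence. They are also countable if $k$ is algebraically closed, because cobordism with finite coefficients is invariant under extensions of algebraically closed fields \cite{PY}. So $(3)\Rightarrow(2)$ in these cases.

Finally, put $N=M_j[\theta]$. By \eqref{eq:ses} and \eqref{eq:lim},
\[
\ker\phi_X=\bigcap I^iM_j={\varprojlim}^1\sK_1(M_j)={\varprojlim}^1\sK_1(N)=\bigcap I^iN.
\]
Each $N/nN$ is $I$-adically separated, by Proposition~\ref{prop:vanish} and \eqref{eq:lim}. So $\bigcap I^iN\subseteq\bigcap nN$. The other inclusion follows from $mN\subseteq IN$.
\end{proof}

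By Proposition~\ref{prop:crit}, if (2) fails then it fails for arbitrarily large $q$. So nothing changes if one restricts to the bidegrees $a\ge b\ge0$ used in \cite{K}.

\section{From tori to arbitrary groups}

Let $G$ be any linear algebraic group. Choose an embedding $G\subseteq GL_n$ and let $T$ be the diagonal torus. For a smooth $G$-scheme $X$, put $Y=GL_n\times^GX$.

\begin{thm}\label{thm:main}
The towers $\{MGL^{2q-j-1,q}(X\times^GU_i;R)\}$ are Mittag-Leffler for all $q$ if and only if $P^q_H(Y,j)$ is $p$-tame for all $q$, all $p\notin R^\times$ and all $p$-toral $H\subseteq T$. In that case
\[
\phi_X\colon MGL_G^{2q-j,q}(X;R)\to mgl_G^{2q-j,q}(X;R)
\]
is bijective for all $q$. The converse holds if $k$ is countable or algebraically closed.
\end{thm}
\begin{proof}
We have $X_G\cong Y_{GL_n}$ by \cite[Corollary~2.7]{K}. The scheme $Y\times^TU_i$ is an affine bundle over a flag bundle on $Y\times^{GL_n}U_i$. So the tower for $(T,Y)$ is a finite sum of shifted copies of the tower for $(G,X)$. Now apply Theorem~\ref{thm:torus}.
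\end{proof}

For $R=\Q$ the condition is empty, and we recover \cite[Theorem~10.2]{K}.

\subsection{Actions with finitely many orbits}
Say that a group $B$ has \emph{small torsion} if, for each $p$, some $p^aB$ has only finitely many elements of order $p$. Such a group is $p$-tame for all $p$. The property holds for bounded groups and passes to subgroups and extensions.

We also use the following fact. Let $O$ be an orbit of a group $\Gamma$, and let $A\subseteq\Gamma$ be diagonalizable. Then $\operatorname{Lie}(\Gamma)^A$ maps onto the tangent spaces of $O^A$. So the geometric components of $O^A$ are orbits of the connected centralizer $Z_\Gamma(A)^0$.

\begin{thm}\label{thm:orbits}
The map $\phi_X\colon MGL_G^{2q-j,q}(X)\to mgl_G^{2q-j,q}(X)$ is bijective with integer coefficients, for all $q$, in each of the following cases.
\begin{enumerate}
\item $X$ has finitely many geometric orbits and $j\le1$.
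\item $X$ has finitely many orbits and $k$ is algebraically closed.
\item $X$ is projective of dimension at most $3$, $j=0$ and $k$ is algebraically closed.
\end{enumerate}
In particular, $MGL^{2*,*}(BG)\cong\Omega^*(BG)$ for every $G$ and $k$.
\end{thm}
\begin{proof}
It suffices to show that each $\CH^q_{T/H}(Y^H,j)$ has small torsion. By the usual transfer arguments, the following maps on equivariant higher Chow groups have bounded kernel in each degree: finite extension of $k$, inflation from $T/H$ to $T$, and restriction to a split maximal torus. We may thus replace $T/H$ by $T$, and enlarge $k$ by a finite extension whenever we wish.

The centralizer $Z$ of $H$ in $GL_n$ is a product of general linear groups, and it has finitely many orbits on $(GL_n/G)^H$, all open. So $\CH^*_T(Y^H,j)$ is a finite sum of shifts of groups $\CH^*_\Gamma(X^A,j)$. Here $A\subseteq G$ is conjugate to $H$ in $GL_n$, and $\Gamma=Z_G(A)$.

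In cases (1) and (2), $\Gamma$ has finitely many orbits on $X^A$. Let $O=\Gamma/\Gamma'$ be one, let $T'$ be a maximal torus of $\Gamma'$, and let $W$ be its Weyl group in $\Gamma'$. For all $l$, the map
\[
\CH^*_\Gamma(O,l)\to\big(\CH^*(BT')\otimes\CH^*(k,l)\big)^W
\]
has degreewise bounded kernel. For $l=0$ it is rationally bijective \cite{EG}. Averaging over $W$, we see that the products $\CH^*_\Gamma(O)\cdot\CH^*(k,l)$ generate $\CH^*_\Gamma(O,l)$ up to a degreewise bounded group. The boundary maps of the localization sequences kill these products, so their images are degreewise bounded. It therefore suffices that each $\CH^q(k,j)$ has small torsion. For $j\le1$ these groups are $0$, $\Z$ or $k^\times$. For $k$ algebraically closed, the groups $\CH^q(k,j+1;\Z/p)$ are finite \cite{Su}.

In case (3), let $T'$ be a maximal torus of $\Gamma$. The Bia{\l}ynicki-Birula decomposition gives an additive isomorphism $\CH^*_{T'}(X^A)\cong\CH^*(X^A)[t]$. Over an algebraically closed field, the groups $\CH^1$, $\CH^2$ and $\CH_0$ of a smooth projective variety have finitely many elements of each prime order \cite{MS,Ro}.
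\end{proof}

\begin{cor}
Let $Z\subset X$ be a smooth closed $G$-invariant subscheme of codimension $d$ whose complement $U$ has finitely many geometric orbits. Then
\[
\Omega_G^{q-d}(Z)\to\Omega^q_G(X)\to\Omega_G^q(U)\to0
\]
is exact with integer coefficients.
\end{cor}
\begin{proof}
Surjectivity is \cite[Proposition~5.3]{K1}. The sequence for $MGL_G$ is exact in the middle \cite[Theorem~7.2]{K}, the map $\phi_X$ is onto, and $\phi_U$ is injective.
\end{proof}

\subsection{Classifying spaces and the torsion index}

\begin{thm}\label{thm:sharp}
Let $k$ be a number field and let $p\notin R^\times$. Suppose that $G(\ov k)$ has a finite abelian $p$-subgroup $A$ contained in no torus of $G_{\ov k}$. Then
\[
MGL^{2q-2,q}(BG;R)\to\varprojlim MGL^{2q-2,q}(U_i/G;R)
\]
fails to be injective for arbitrarily large $q$. This applies when $G$ is connected split reductive and $p\mid t_G$.
\end{thm}
\begin{proof}
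Here $Y=GL_n/G$. Choose $g\in GL_n(\ov k)$ such that $H=gAg^{-1}$ lies in $T$. Then $H$ is defined over $k$. Let $Y'$ be the component of $Y^H$ through $gG$. Its geometric points are Galois conjugates of points $zgG$ with $z$ centralizing $H$. If a subtorus $D\supseteq H$ fixed such a point, then $(zg)^{-1}D(zg)$ would be a torus of $G_{\ov k}$ containing $A$. So $Y'$ meets no $Y^D$, and $\CH^2_{T/H}(Y',2)$ is a direct summand of $P_H^2(Y,2)$.

Restrict to a closed point of $Y'$ and take the norm. This shows that multiplication by a positive integer on $K_2(k)=\CH^2(k,2)$ factors through $P^2_H(Y,2)$. By Lemma~\ref{lem:tame} and Theorem~\ref{thm:main}, it suffices to see that $K_2(k)$ is not $p$-tame.

The group $K_2(k)$ is torsion, and the tame symbols map it onto $\bigoplus_vk(v)^\times$, where $v$ runs over the finite places \cite{We}. A quotient of a $p$-tame torsion group is $p$-tame. But this sum has no nonzero divisible subgroup, and its $p$-primary torsion is unbounded by Dirichlet's theorem.

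For the last assertion, the primes dividing $t_G$ are the torsion primes of $G$ \cite{Dem}. For each of these, $G(\ov k)$ has an elementary abelian $p$-subgroup lying in no torus \cite{St}.
\end{proof}

\end{document}
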